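\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mad}{\mathcal{M}^{n\text{-ad}}}
\newcommand{\hod}{\text{-}\mathrm{HOD}}
\newcommand{\kp}{\text{-}\mathrm{KP}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\tho}{\mathrm{Th}}
\newcommand{\rest}{\restriction}
\newcommand{\ito}{\dashrightarrow}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Analysis of HOD for Arbitrary Admissible Levels of $L[x]$}
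\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_\alpha[x]\models\Sigma_n\kp+{}$``$\kappa$ is inaccessible'', and let $G$ be generic for $\col(\omega,{<}\kappa)$. Kruschewski and Schlutzenberg identified $\Sigma_n\hod_{\{\R\}}$ of $L_\alpha[x,G]$ as a strategy mouse when $\kappa^+$ exists and $\alpha$ is least possible. We compute this model for all $\alpha$ and $\kappa$, on a single cone of reals $x$. If $\kappa^+$ exists, it is a mouse with one correct branch adjoined, $\kappa^+$ is Woodin in it, and it is a ground. Otherwise it is a pure mouse and satisfies ZFC. We also show that the bound $n$ cannot be raised, and that for $n=1$ the parameter $\R$ cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

Woodin's analysis of $\mathrm{HOD}^{L[x,G]}$ in \cite{SW} is the prototype of the theorems that identify HOD with a mouse expanded by part of its iteration strategy. Schlutzenberg \cite{Sch1} treats collapses of other limit cardinals of $L[x]$, and M\"uller and Sargsyan \cite{MS} treat $M_n(x)$. In these results one collapses over a model of ZFC.

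Kruschewski and Schlutzenberg \cite{KS} carried the analysis over to $\Sigma_n\kp$, which is Kripke--Platek set theory with $\Sigma_n$-Collection and $\Delta_n$-Separation. They use the following version of HOD.

\begin{dfn}
For transitive $W$, the class $\Sigma_k\hod^W_{\{\R\}}$ consists of those $a\in W$ such that each member of $\mathrm{tc}(\{a\})$ is a $\Sigma_k$-definable subset of $(W,\in)$ in the parameter $\R^W$ and ordinal parameters. If only ordinal parameters are allowed, we write $\Sigma_k\hod^W$.
\end{dfn}

Let $\alpha_x$ be the least $\alpha$ such that $L_\alpha[x]$ satisfies $\Sigma_n\kp+{}$``there is an inaccessible $\kappa$ and $\kappa^+$ exists''. Let $\mad$ be the least sound mouse which satisfies this theory and has a Woodin cardinal below $\kappa$. The main theorem of \cite{KS} concerns $W=L_{\alpha_x}[x,G]$ for $x\geq_T\mad$. It says that $\Sigma_n\hod^W_{\{\R\}}$ is an iterate of $\mad$ expanded by a fragment of its strategy, that it satisfies $\Sigma_n\kp$ and has a Woodin cardinal, and that it is a ground of $W$. We call this the \emph{minimal case}. Our aim is to remove both the minimality of $\alpha$ and the assumption that $\kappa^+$ exists. Premice are $1$-small and are as in \cite{St}.

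\begin{dfn}
Let $P$ be a passive premouse of height $\delta^P$. Then $\Q(P)$ is the least level $\J_\gamma(P)$ over which a failure of the Woodinness of $\delta^P$ is definable. A failure is a new bounded subset of $\delta^P$, a singularization of $\delta^P$, or a set $A\subseteq\delta^P$ such that no cardinal is $A$-strong in $P$. Let $m(P)$ be the least $m$ for which there is an $r\Sigma_{m+1}$ failure. If there is no such level, put $\Q(P)=L[P]$ and $m(P)=0$.

We call $P$ a \emph{candidate} if $\delta^P$ is Woodin in $\J(P)$. It is \emph{iterable} if $\Q(P)$ is $(m(P),\omega_1,\omega_1+1)^*$-iterable.
\end{dfn}

\begin{theorem}\label{main}
Let $n\geq1$, $x\in\R$ and $\kappa<\alpha<\omega_1$, and suppose that $L_\alpha[x]\models\Sigma_n\kp+{}$``$\kappa$ is inaccessible''. Let $\theta=\kappa^{+L_\alpha[x]}$, where $\theta=\alpha$ if $\kappa$ is the largest cardinal. Assume:
\begin{itemize}
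\item[$(*)$] there is an iterable candidate $P\in L_\kappa[x]$ such that $\delta^P$ is Woodin in $L_\kappa[P]$.
\end{itemize}
Then there are a class $\HH\subseteq L_\alpha[x]$ and an iterate $M_\infty$ of $\Q(P)$, via a countable and possibly dropping stack, such that the following hold for $K=M_\infty|\theta$.
\begin{enumerate}
\item For every $(L_\alpha[x],\col(\omega,{<}\kappa))$-generic $G$ and every $k\in[1,n]$,
\[\Sigma_k\hod^{L_\alpha[x,G]}_{\{\R\}}=\HH.\]
Moreover $V_\theta^{\HH}=K$ and $M_\infty|\alpha=L_\alpha[K]$.
\item If $\theta<\alpha$, then $\HH=L_\alpha[K,b]$, where $b$ is the branch chosen by the strategy of $M_\infty$ for a normal tree $\T\in M_\infty|\alpha$ on $K$. Moreover $\HH\models\Sigma_n\kp+{}$``$\theta$ is Woodin'', and $\HH$ is a ground of $L_\alpha[x]$ and of each $L_\alpha[x,G]$.
\item If $\theta=\alpha$, then $\HH=M_\infty|\alpha$. It satisfies $\mathrm{ZFC}+{}$``$\mathrm{OR}$ is Woodin'', has no Woodin cardinal, and is not a ground of $L_\alpha[x,G]$.
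\end{enumerate}
\end{theorem}

\begin{rem}
If $M_1^\sharp$ is $(0,\omega_1,\omega_1+1)^*$-iterable and $x\geq_T M_1^\sharp$, then $M_1|\delta^{M_1}$ witnesses $(*)$ for all $n,\alpha,\kappa$ at once. If $M_1^\sharp$ is fully iterable, we may first collapse $\alpha$, so countability is no restriction. Hypothesis $(*)$ also holds in the minimal case, and we recover the theorem of \cite{KS} in Section~\ref{sec:hod}.

For $k\geq2$ the parameter $\R$ is redundant, as $\{\R\}$ is $\Pi_1$. So if $L_\alpha[x]\models\mathrm{ZF}^-$, then $\HH$ is the full HOD of $L_\alpha[x,G]$.
\end{rem}

One would like to allow more complex definitions, and to drop the parameter for $n=1$ as well. Both are impossible, already in the minimal case.

\begin{theorem}\label{sharp}
Let $x\geq_T\mad$, and let $W=L_{\alpha_x}[x,G]$ for any generic $G$.
\begin{enumerate}
\item $\Sigma_{n+1}\hod^W_{\{\R\}}$ contains a real which is not in $\HH$.
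\item If $n=1$, there is a set $Z\subseteq\theta$ in $\HH$ such that $\theta\setminus Z\in\Sigma_1\hod^W$ and $Z\notin\Sigma_1\hod^W$. In particular $\Sigma_1\hod^W$ is not a model of $\mathrm{KP}$.
\end{enumerate}
\end{theorem}

The proof in \cite{KS} rests on a class of ordinals which are fixed by the maps of the direct limit system and generate its models. This makes the direct limit computed inside $L_\alpha[x]$ equal to the true one. In general the two limits differ. For example, if $x\geq_TM_1^\sharp$, $\kappa$ is inaccessible in $L[x]$ and $\alpha<\kappa^{+L[x]}$, then the Woodin cardinal of the true limit is $\kappa^{+L[x]}>\theta$. We therefore allow the internal limit to be a proper initial segment of the external one. The fixed points are replaced by Lemma~\ref{key}, which says that the direct limit maps send correct branches to correct branches, although these branches need not be in their domains.

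The hulls $H^P_s$, the $*$-map and Boolean-valued comparison come from \cite{SW}. The idea of proving Woodinness by showing that a branch would otherwise be definable comes from \cite{Sch1}, and is also used in \cite{KS}. As in those papers, we make no claim about the HOD of the model before the collapse.

\section{Forcing over admissible structures}

Fix $n,x,\kappa,\alpha,\theta$ as in Theorem~\ref{main}, and let $\C=\col(\omega,{<}\kappa)$. This section does not use $(*)$. Fix a filter $G$ meeting all dense sets definable over $L_\alpha[x]$. Other generics are dealt with in Lemma~\ref{anyG}. Put $W=L_\alpha[x,G]$ and $C=\mathrm{HC}^W$.

Then $W\models\Sigma_n\kp$, and in $W$ we have $|C|=\omega_1=\kappa$. Relativizing a $\Sigma_k$ formula to a transitive $\Sigma_1$ class gives a $\Sigma_k$ formula. Hence $L_\alpha(C)$ is admissible, and $L_\alpha[B]\models\Sigma_n\kp$ for every set of ordinals $B\in W$.

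\begin{dfn}
A set is \emph{OD} if its singleton is $\Sigma_1$-definable over $L_\alpha(C)$ from $C$ and ordinals. Equivalently, it is an element of some $L_\beta(C)$, $\beta<\alpha$, definable there from such parameters. Let $\HH$ be the class of hereditarily OD sets.
\end{dfn}

There is a $\Sigma_1$ enumeration of the OD sets in order type $\alpha$. By admissibility, every member of $\HH$ is coded by an OD set of ordinals.

Call a real or premouse $z\in C$ a \emph{base} if $x$ is set-generic over $L_\kappa[z]$. For a base $z$, the factor lemma for the Levy collapse gives a $\C$-generic $G_z$ over $L_\alpha[z]$ with $L_\beta[z,G_z]=L_\beta[x,G]$ for all primitive recursively closed $\beta\in(\kappa,\alpha]$. So the homogeneity of $\C$ gives the following.

\begin{lem}\label{hom}
If $z$ is a base and $a\subseteq L_\alpha[z]$ is OD from $z$, then $a\in L_\alpha[z]$. Its definition over a level of $L_\alpha[z]$ is obtained uniformly from the given one. In particular $\HH\subseteq L_\alpha[z]$.
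\end{lem}

\begin{lem}\label{local}
$\Sigma_k\hod^W_{\{\R\}}=\HH$ for $1\leq k\leq n$.
\end{lem}
\begin{proof}
Since $C=\bigcup_{z\in\R^W}L_\kappa[z]$, every OD set is $\Sigma_1$ over $W$ in $\R^W$ and ordinals.

Conversely, let $a\subseteq\HH$ be an element of $W$ defined by a $\Sigma_n$ formula $\varphi$ from such parameters. Using the enumeration of the OD sets, we may assume that $a$ is a set of ordinals. By $\Sigma_n$-Collection there is a primitive recursively closed $\beta>\kappa$ such that $L_\beta[x,G]\prec_{\Sigma_{n-1}}W$, and $L_\beta[x,G]$ contains $a$, the parameters, and a witness for each $\xi\in a$. Then $\varphi$ defines $a$ over $L_\beta[x,G]$.

For a real $z\in C$, let $a_z$ be the set of $\xi$ such that $\C$ forces over $L_\alpha[z]$ that $L_\beta[z,\dot G]\models\varphi(\xi)$. The function $z\mapsto a_z$ is OD, and $a$ is its value on a Turing cone. So $a$ is OD.
\end{proof}

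\begin{lem}\label{anyG}
Lemma~\ref{local} holds for $W'=L_\alpha[x,G']$, with the same class $\HH$, for every $(L_\alpha[x],\C)$-generic $G'$.
\end{lem}
\begin{proof}
By homogeneity, a definition of a member of $\HH$ over $L_\beta(C)$ defines the same set over $L_\beta(\mathrm{HC}^{W'})$. This gives one inclusion.

Let $D\subseteq\C$ be open and $\Sigma_n$ over $L_\alpha[x]$. By $\Sigma_n$-recursion, choose pairwise incompatible members of $D$ for as long as possible, always taking the one with the least witness. By Collection and the $\kappa$-c.c., the recursion stops before $\kappa$ and yields an antichain in $L_\alpha[x]$. So $G'$ either meets $D$ or contains a condition with no extension in $D$. It follows that the forcing theorem holds for $G'$ and $\Sigma_n$ formulas, with a $\Sigma_n$ forcing relation.

Now let $a=\tau^{G'}\subseteq\HH$ be defined over $W'$ by a $\Sigma_n$ formula $\varphi$. By homogeneity, $a$ is $\Sigma_n$ over $L_\alpha[x]$ and $a=\{u\in\HH:W\models\varphi(u)\}$. By Lemma~\ref{local}, it suffices to show that $a\in L_\alpha[x]$.

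Apply the previous paragraph's genericity property to $D=\{q:\exists u\in a\,(q\Vdash\check u\notin\tau)\}$. This gives $p\in G'$ with $a=\{u:p\Vdash\check u\in\tau\}$. To bound $a$, define by recursion on names
\[B(\rho)=\bigcup_{\rho'\in\dom\rho}\bigl\{\{u\in B(\rho'):q\Vdash\check u\in\rho'\}:q\in\C\bigr\}.\]
By induction on $\rho$, we have $\rho^{G'}\cap L_\alpha[x]\subseteq B(\rho)$. So $a\subseteq B(\tau)$, and $a\in L_\alpha[x]$ by Separation.
\end{proof}

Taking Skolem hulls of size $\kappa$ in $W$ gives the last tool of this section.

\begin{lem}\label{refl}
Let $\theta<\beta<\alpha$ with $\beta$ a limit, and let $s\in[\beta]^{<\omega}$. There are $\bar\beta<\theta$ and an elementary $\pi\colon L_{\bar\beta}(C)\to L_\beta(C)$ such that $\pi$ fixes $C$ and its elements, $s\subseteq\ran\pi$, and $\pi$ sends its critical point to $\theta$.
\end{lem}

\section{The direct limit systems}

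\subsection{Iterability and comparison}

A normal tree $\T$ is \emph{guided} if $\Q(M(\T\rest\lambda))\unlhd M^\T_\lambda$ for all limit $\lambda<\mathrm{lh}(\T)$. Trees on $\Q(P)$ have degree $m(P)$. For an amenable $A$ we write $i(A)=\bigcup_\eta i(A\cap\eta)$. We use three known facts. The first is the Zipper Lemma of Martin and Steel \cite{MaSt}, in the form given by its proof; see also \cite[Section 6]{St} and \cite{SW}.

\begin{fact}\label{zip}
Let $\T$ be a normal tree of limit length on a candidate $P$. Let $b\neq c$ be cofinal non-dropping branches with $M_b^\T=M_c^\T=M(\T)$.
\begin{enumerate}
\item If $i_b(\xi)=i_c(\xi)$, then $i_b\rest\xi=i_c\rest\xi$.
\item If $B=i_b(A)=i_c(A')$ with $A,A'\subseteq\delta^P$ amenable to $P$, then some cardinal is $B$-strong in $M(\T)$.
\end{enumerate}
\end{fact}

The second is the standard uniqueness of branches for $1$-small mice; see the same references.

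\begin{fact}\label{uniq}
Let $P$ be a candidate.
\begin{enumerate}
\item A normal tree $\T$ on $P$ of limit length has at most one cofinal branch $c$ with $\Q(M(\T))\unlhd M^\T_c$. Such a $c$ lies in every transitive model of $\mathrm{ZFC}^-$ containing $\T$ and $\Q(M(\T))$.
\item Suppose $P$ is iterable. A countable tree $\T$ of limit length following the strategy of $\Q(P)$ has exactly one cofinal wellfounded branch $b$, and $\Q(M(\T))\unlhd M^\T_b$. Guided trees on $P$, read as trees on $\Q(P)$, follow the strategy.
\item A non-dropping iterate of $\Q(P)$ has the form $\Q(R)$ with $m(R)=m(P)$. The iteration map is an $m(P)$-embedding and maps $\delta^P$ cofinally into $\delta^R$.
\end{enumerate}
\end{fact}

The third is full normalization, due to Schlutzenberg and Steel \cite[Theorem 1.1]{Sch2}. Its condensation hypotheses hold for the unique strategies considered here.

\begin{fact}\label{norm}
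If $P$ is an iterable candidate, then every non-dropping iterate of $\Q(P)$ via a countable stack is an iterate via a single countable normal tree, with the same iteration map. In particular the iteration map depends only on the iterate.
\end{fact}

\begin{dfn}
A candidate $P\in C$ is \emph{suitable} if $\delta^P$ is Woodin in $L_\kappa[P]$. For suitable $P$ and $R$, write $P\ito R$ if there is a guided tree $\T\in C$ on $P$ which either has last model $R$ and does not drop on its main branch, or has limit length and $M(\T)=R$.

A suitable $P$ is \emph{short-tree-iterable} if every guided putative tree $\T\in C$ on $P$ satisfies the following. If $\T$ has a last model, then that model is wellfounded, and it is suitable unless the main branch drops. If $\T$ has limit length and $M(\T)$ is not suitable, then $\T$ has a guided extension by a cofinal branch.
\end{dfn}

These notions are definable over $C$. The tree $\T_{PR}$ witnessing $P\ito R$ is the comparison of $P$ with $R$, so it is unique and belongs to $L_\kappa[P,R]$. By Fact~\ref{uniq}, iterable suitable premice are short-tree-iterable. A level $\J_\gamma(P)$ which defines a failure of Woodinness is a definable surjective image of $\delta^P$. Since $\kappa=\omega_1^W$, it follows that $\Q(P)$ has height at least $\alpha$ whenever $P$ is suitable.

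\begin{lem}\label{comp}
Let $X\in C$ be a nonempty set of short-tree-iterable premice. Their simultaneous comparison produces an $R$ such that $P\ito R$ for all $P\in X$.
\end{lem}
\begin{proof}
Work in $L_\kappa[z]$ for a real $z\in C$ coding $X$. Compare by least disagreement with guided trees, and stop if the common part model at a limit stage is suitable. By the usual argument the process terminates by stage $\omega_1^{L_\kappa[z]}$.

Suppose a suitable $R$ is an initial segment of a model $S$ of one of the trees. Since $S$ has height less than $\kappa$, $1$-smallness implies that $S$ is a proper segment of $\Q(R)$. So $S$ is sound, and the branch to $S$ does not drop. Then $S$ is suitable and has no largest extender index, so $S=R$.

If we stop at a suitable common part model $R$, this observation deals with the trees that have a last model. Otherwise the last models are linearly ordered by $\unlhd$. As usual, one of the shortest is reached without dropping. It is suitable, and the observation applies again.
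\end{proof}

\subsection{The external system}

Suppose $P$ is iterable and $P\ito R$. By Fact~\ref{uniq}, $\Q(R)$ is an initial segment of an iterate of $\Q(P)$, so $R$ is iterable. Say that this step \emph{drops} unless $\Q(R)$ is itself a non-dropping iterate of $\Q(P)$. An infinite chain containing infinitely many dropping steps would give a stack with infinitely many drops. So, starting from the witness to $(*)$, we reach in finitely many steps a $P_0$ from which no finite chain contains a dropping step.

Let $\F$ be the closure of $\{P_0\}$ under $\ito$. For $P\ito R$ in $\F$, let $i_{PR}\colon\Q(P)\to\Q(R)$ be the iteration map. If $P\ito R\ito S$, then Fact~\ref{norm} gives a normal tree from $\Q(P)$ to $\Q(S)$. At a limit stage below $\delta^S$ its Q-structure is a segment of $S$, so $P\ito S$. Hence $\F$ is a countable directed system with commuting maps. Let $M_\infty$ be its direct limit, with maps $i_P\colon\Q(P)\to M_\infty$, and let $\delta_\infty=i_P(\delta^P)$. Then $M_\infty$ is an iterate of each $\Q(P)$.

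A \emph{cone} is a set $\{R:P\ito R\}$ with $P\in\F$. ``For large $P$'' means ``for all $P$ in some cone''. Call $P\in\F$ \emph{good} if $x$ is generic over $L_\alpha[P]$ for the extender algebra at $\delta^P$. Good premice are bases. By genericity iterations they are cofinal in $\F$.

\begin{lem}\label{cone}
A set $X$ contains a cone if and only if there is a short-tree-iterable $P$ such that $P\ito R\ito S$ always implies $S\in X$.
\end{lem}
\begin{proof}
For the forward direction take $P\in\F$ and use transitivity. For the converse, compare $P$ with $P_0$ to obtain $R\in\F$ with $P\ito R$.
\end{proof}

For $\xi<\alpha$ the ordinal $i_P(\xi)$ is nonincreasing along $\F$. So it has a constant value $\xi^\circ$ for large $P$, and large $P$ are \emph{$\xi$-stable}, meaning that $i_{PR}(\xi)=\xi$ whenever $P\ito R$.

\subsection{The internal system}

An \emph{index} is a finite $s\subseteq\alpha$ whose maximum is a limit ordinal above $\kappa$. Put $s^-=s\setminus\{\max s\}$. For suitable $P$ let $P_s=\Q(P)|\max s$, and
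\[\gamma^P_s=\sup\bigl(\mathrm{Hull}^{P_s}(s^-)\cap\delta^P\bigr),\qquad H^P_s=\mathrm{Hull}^{P_s}(\gamma^P_s\cup s^-).\]
Since $\delta^P$ is regular in $L_\alpha[P]$, we have $H^P_s\cap\delta^P=\gamma_s^P<\delta^P$. Let $\tho^P_s\subseteq\delta^P$ code the theory of $P_s$ with parameters in $\delta^P\cup s^-$.

For $P$ stable for all members of $s$, the objects $\gamma_s=i_P(\gamma^P_s)$ and $H^\infty_s=i_P(H^P_s)$ do not depend on $P$. They increase with $s$. Put
\[Y_\beta=\bigcup\{H^\infty_s:\max s=\beta\},\qquad Y=\bigcup_\beta Y_\beta.\]
Then $Y_\beta\prec M_\infty|\beta^\circ$, and $Y\cap\delta_\infty=\sup_s\gamma_s$.

An \emph{OD assignment} is a function $P\mapsto a_P$ which agrees with an OD function on a cone.

\begin{lem}\label{assign}
Let $P\mapsto a_P$ be an OD assignment.
\begin{enumerate}
\item If it is constant on a cone, its value there is OD.
\item Suppose $a_P\subseteq L_\alpha[P]$ for large good $P$. Then for large good $P$ we have $a_P\in L_\alpha[P]$, and $i_P(a_P)$ is an element of $Y$ which does not depend on $P$.
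\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from Lemma~\ref{cone}. For part 2, Lemma~\ref{hom} gives an index $s$ and a formula defining $a_P$ over $P_s$ from $s^-$ for all large good $P$. Now take $P$ to be $s$-stable.
\end{proof}

For $a\in\HH$ we write $a^\circ$ for the value of $i_P(a)$ for large good $P$.

\begin{lem}\label{cover}
The transitive collapses of the $H^\infty_s$, and the embeddings between them induced by inclusion, are OD uniformly in $s$. So is the image of $\xi^\circ$ in the collapse, for $\xi\in s^-$. The maps $i_{RR'}\rest H^R_s$ and $e^s_P=i_P\rest(P|\gamma^P_s)$ are given on a cone by OD functions.
\end{lem}
\begin{proof}
Let $R\ito R'$ be $s$-stable. If $\T_{RR'}$ has a last model, then the tree itself gives $i_{RR'}\rest R$. Otherwise consider the cofinal non-dropping branches $c$ with $M_c=R'$ and $i_c(\tho^R_s)=\tho^{R'}_s$. The correct branch is one of them, so by $\Sigma^1_1$-absoluteness there is one in $C$. All of them agree on the ordinals below $\delta^R$ which are definable over $R_s$ from $s^-$. By Fact~\ref{zip}(1), they agree on $\gamma^R_s$.

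This computes $i_{RR'}\rest\gamma^R_s$, and hence $i_{RR'}\rest H^R_s$, in $L_\alpha(C)$ from $R$, $R'$ and $s$. Thus for large $P$, the system $\langle H^R_s,\,i_{RR'}\rest H^R_s:P\ito R\ito R'\rangle$ is uniformly $\Sigma_1$-definable from $P$, $s$ and $C$. Its direct limit is isomorphic to $H^\infty_s$, so it is wellfounded. By admissibility, its transitive collapse and the limit maps belong to $L_\alpha(C)$. The collapse does not depend on $P$, and Lemma~\ref{cone} eliminates this parameter uniformly in $s$. The same applies to the other objects.
\end{proof}

\begin{lem}\label{height}
$\sup_s\gamma_s=\theta$.
\end{lem}
\begin{proof}
By the last proof, $\gamma_s$ is a surjective image of $C$ in $W$. So $\gamma_s<\theta$.

Conversely, let $\eta<\theta$, and let the $\zeta$th element of $L_\alpha[x]$ be a surjection $f\colon\kappa\to\eta$. For $P\in\F$, let $S^P$ be the set of $\xi<\eta$ with the following property. For some $\nu$ below the least measurable of $P$, some condition in the extender algebra forces that the $\zeta$th element of $L[\dot x]$ is a function mapping $\nu$ to $\xi$.

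For a sufficiently large index $s$, the set $S^P$ is uniformly definable over $P_s$ from $s^-$. By the $\delta^P$-c.c.\ its order type is less than $\delta^P$, hence less than $\gamma^P_s$. The least measurables of the $P\in\F$ tend to $\kappa$. So each $\xi<\eta$ lies in $S^P$ for large good $P$, and $\xi^\circ$ belongs to the constant value of $i_P(S^P)$. That set has order type less than $\gamma_s$. Hence $\eta<\gamma_s$.
\end{proof}

Let $K=M_\infty|\theta$, and let $\sigma\colon\bar M\to Y$ be the inverse of the transitive collapse. Then $\sigma\rest K=\mathrm{id}$ and $\sigma(\theta)=\delta_\infty$. The model $\bar M$ is a level of the $\J$-hierarchy over $K$ of height at least $\alpha$, and $\theta$ is Woodin in it. By $1$-smallness, $\bar M\unlhd M_\infty$. In particular $K\models\mathrm{ZFC}$ and $M_\infty|\alpha=L_\alpha[K]$.

\begin{lem}\label{Vtheta}
$V^{\HH}_\theta=K$.
\end{lem}
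\begin{proof}
By Lemmas~\ref{cover} and~\ref{height}, $K\subseteq\HH$. Let $A\in\HH$ be a bounded subset of $\theta$, say $A\subseteq\gamma_s$. The assignment $A_P=(e^s_P)^{-1}[A]$ is OD. So $i_P(A_P)$ is constant for large good $P$. Every ordinal below $\gamma_s$ is in the range of $i_P$ for large $P$, so this constant value is $A$. Thus $A\in M_\infty$. Since $\theta$ is a limit of $M_\infty$-cardinals, $A\in K$. The lemma follows by induction on rank.
\end{proof}

\section{The direct limit as seen by $M_\infty$}

In this section and the next, assume $\theta<\alpha$. By Lemma~\ref{cover} and admissibility, $K\in\HH$. For $a\in\HH$ put $a^*=\sigma^{-1}(a^\circ)$.

\begin{lem}\label{star}
The map ${*}\rest K$ belongs to $\HH$ and maps $\theta$ cofinally into $\theta^*$. We have $\theta<\kappa^*<\theta^*<\alpha$, and $\theta^*$ is regular in $\bar M$. For every $A\subseteq\theta$ in $\HH$, the structure $(K^*,A^*)$ belongs to $L_\alpha[K]$, and $*\colon(K,A)\to(K^*,A^*)$ is elementary.
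\end{lem}
\begin{proof}
Given an index $s$, take $\pi$ from Lemma~\ref{refl} for a large $\beta$, and let $\pi(\bar s)=s$. For every $P\in\F$, the set $H^P_{\bar s}$ is countable in the domain of $\pi$. So $H^P_s=\pi[H^P_{\bar s}]$, and therefore $H^P_s\cap\theta\subseteq H^P_{\bar s}$. Applying $i_P$ for large $P$ gives $H^\infty_s\cap\theta^\circ\subseteq H^\infty_{\bar s}$, where $\max\bar s<\theta$.

It follows that $*$ is cofinal at $\theta$, and that $Y\cap\theta^\circ\subseteq Y_\beta$ for every limit $\beta>\theta$. By Lemma~\ref{cover} and admissibility, the transitive collapse of $Y_\beta$ is OD, and so is ${*}\rest\theta$. This collapse is a level of the $\J$-hierarchy over $K$ and belongs to $W$, so it is a level of $L_\alpha[K]$. For large $\beta$ it contains $K^*$ and $A^*$.

Finally, $\kappa$ is inaccessible and $\theta$ is regular in each $L_\alpha[P]$. The remaining statements follow from the elementarity of $i_P$ and $\sigma$. Together with $K$ and $K^*$, the map ${*}\rest\theta$ determines ${*}\rest K$.
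\end{proof}

We will show that ${*}\rest K$ is an iteration map. For $P\in\F$ let $\F^P=\{R\in L_\kappa[P]:P\ito R\}$.

\begin{lem}\label{same}
If $R\in\F^P$, then $\Q(R)$ and $\Q(P)$ have the same height.
\end{lem}
\begin{proof}
Heights are nondecreasing along $\F$, so we may assume that $\Q(P)=\J_\gamma(P)$ is a set. In $L_\kappa[P]$, iterate $R$ to some $R'$ such that $\delta^{R'}>\delta^P$ and $P$ is generic for the $\delta^{R'}$-generator extender algebra of $R'$. If $\Q(R')$ were taller than $\Q(P)$, then $\delta^{R'}$ would be Woodin in $\J_{\gamma+1}(R')$, and so regular in $\J_{\gamma+1}(R')[P]$. But that model contains a surjection from $\delta^P$ onto $\kappa$.
\end{proof}

\begin{lem}\label{key}
Let $P\in\F$, $i=i_P$, and $R\ito R'$ in $\F^P$. Then $\Q(i(R))$ is a non-dropping iterate of $M_\infty$, and $\Q(i(R'))$ is a non-dropping iterate of $\Q(i(R))$. For each $\eta<\delta^R$, the map $e_\eta=i_{RR'}\rest(R|\eta)$ belongs to $L_\kappa[P]$, and the iteration map $\Q(i(R))\to\Q(i(R'))$ extends $i(e_\eta)$.
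\end{lem}
\begin{proof}
Consider the following statement about $R$.
\begin{itemize}
\item[$(\dagger)_R$] $\Q(i(R))$ is a non-dropping iterate of $M_\infty$, and the resulting iteration map $l\colon\Q(P)\to\Q(i(R))$ agrees with $i\circ i_{PR}$ on $P$.
\end{itemize}
It holds for $R=P$. We show that $(\dagger)_R$ implies both $(\dagger)_{R'}$ and the lemma for $R,R'$. This suffices, by applying it first to the pair $P,R$.

Let $\T=\T_{RR'}\in L_\kappa[P]$. The tree $i(\T)$ is guided, so it follows the strategy of $\Q(i(R))$. If $\T$ has a last model, the conclusion follows by elementarity. So let $\T$ have limit length, and let $c$ be its correct branch. For all large $\zeta\in c$, the map $e_\eta$ is a restriction of $i^\T_{0\zeta}$. So $e_\eta\in L_\kappa[P]$.

Let $c'$ be the branch of $i(\T)$ generated by $i[c]$. Let $j\colon\Q(i(R))\to N$ be its branch embedding, where for the moment $N$ may be illfounded and $c'$ may be non-cofinal. Then $j$ extends each $i(e_\eta)$. So $l'=j\circ l$ agrees with $i\circ i_{PR'}$ on $P$.

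\begin{claim}
$N$ is wellfounded.
\end{claim}
Let $m=m(P)$. Every ordinal of $N$ has the form $l'(f)(a)$, where $\eta<\delta^P$, $a\in[l'(\eta)]^{<\omega}$, and $f$ is an ordinal-valued function on $[\eta]^{<\omega}$ of the kind used in degree $m$ ultrapowers of $\Q(P)$. That is, $f$ is an element if $m=0$, and is $\Sigma_m$-definable from parameters if $m>0$. (For these passive structures, boldface $\Sigma_m$ and $r\Sigma_m$ agree; see \cite[Section 2]{KS}.)

By Lemma~\ref{same}, $\Q(R')$ is a transitive $\Sigma_1$ class of $\Q(P)$. So $i_{PR'}(f)$ is again a function of this kind over $\Q(P)$, and $i$ can be applied to it. Send $l'(f)(a)$ to the ordinal $i(i_{PR'}(f))(a)$. Given two functions $f,g$, the set $X=\{u:f(u)<g(u)\}$ is in $P$, and
\begin{align*}
l'(f)(a)<l'(g)(a)&\iff a\in l'(X)=i(i_{PR'}(X))\\
&\iff i(i_{PR'}(f))(a)<i(i_{PR'}(g))(a).
\end{align*}
The same holds for equality. So the map is well defined and order-preserving, which proves the claim.

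Let $\lambda=\sup c'$. Then
\[j(\delta^{i(R)})=\sup l'[\delta^P]=\sup i[\delta(\T)]=\delta(i(\T)\rest\lambda).\]
By Fact~\ref{uniq}, $c'$ is the correct branch of $i(\T)\rest\lambda$. By the displayed equation, $N$ has no extender with which the tree could be continued normally. So $\lambda=\mathrm{lh}(i(\T))$, and $N=\Q(i(R'))$.
\end{proof}

\begin{lem}\label{k}
There is a non-dropping iteration map $k\colon M_\infty\to M_\infty^\infty$ such that $k(z)=z^\circ$ for all $z\in K$, and $k\rest(K|\eta)\in Y$ for all $\eta<\theta$.
\end{lem}
\begin{proof}
We first check that $\F^P$ is cofinal in $\F$ when $P$ is good. Let $P\ito S$. Then $S=\dot S^g$ for some $g\in C$ which is generic over $L_\kappa[P]$ for some $\col(\omega,\nu)$ with $\nu<\kappa$. We may assume that every condition forces $P\ito\dot S$. Compare all $\dot S^{g'}$, where $g'$ ranges over the finite variants of $g$. By homogeneity the result lies in $L_\kappa[P]$, as required.

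By Lemma~\ref{assign}, the set $\F^\infty=i_P(\F^P)$ is the same for all large good $P$. Any finitely many of its members are in the range of a single such $i_P$. So by Lemma~\ref{key} and Fact~\ref{norm}, $\F^\infty$ indexes a countable directed system of iterates of $M_\infty$. Let $k\colon M_\infty\to M_\infty^\infty$ be the map to its direct limit.

Fix an index $s$. Let $\mathcal D_P$ be the system of the structures $R|\gamma^R_s$ for $R\in\F^P$, with the restricted iteration maps. By Lemma~\ref{cover}, $\mathcal D_P$ and $e^s_P$ are OD assignments. For large good $P$, the model $L_\alpha[P]$ sees that the direct limit of $\mathcal D_P$ is $K|\gamma_s$, and that the limit map at $P$ is $e^s_P$.

By Lemma~\ref{key}, $i_P(\mathcal D_P)$ is the system of images of $K|\gamma_s$ under the true iteration maps of $\F^\infty$. Hence $k\rest(K|\gamma_s)=i_P(e^s_P)$, and this belongs to $Y$. Given $z\in K|\gamma_s$, take a large good $P$ and $\bar z$ with $z=e^s_P(\bar z)=i_P(\bar z)$. Then
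\[k(z)=i_P(e^s_P)(i_P(\bar z))=i_P(z)=z^\circ.\qedhere\]
\end{proof}

\begin{lem}\label{tree}
There are a guided tree $\T\in L_\alpha[K]$ on $K$ of limit length and a cofinal non-dropping branch $b\in\HH$ such that $M^\T_b=M(\T)=K^*$ and $i_b={*}\rest K$. When $\T$ is read as a tree on $M_\infty$, the strategy of $M_\infty$ chooses $b$.
\end{lem}
\begin{proof}
Let $\U$ be the normal tree from $M_\infty$ to $M_\infty^\infty$, read as a tree on $M_\infty|\delta_\infty$. Let $\eta=\mu^{+K}$ be a successor cardinal of $K$. Let $\U_\eta$ be the initial segment of $\U$ ending at the first node of the main branch after which the image of $\mu$ is below all critical points on that branch.

The extenders of $\U_\eta$ have indices below $k(\eta)$, and its Q-structures are segments of $k(K|\eta)$. So $\U_\eta$ is an initial segment of the guided comparison of $M_\infty|\delta_\infty$ with $k(K|\eta)$. By the initial segment condition, the extenders along its main branch can be read off from $k\rest(K|\eta)$. Thus $\U_\eta$ is definable over the $\mathrm{ZFC}^-$ model $M_\infty|\theta^\circ$ from $k(K|\eta)$ and $k\rest(K|\eta)$. By Lemma~\ref{k}, $\U_\eta\in Y$.

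Put $\T_\eta=\sigma^{-1}(\U_\eta)$. This is a guided tree on $K$ which belongs to $\bar M|\theta^*$. Its main branch embedding extends ${*}\rest(K|\eta)$ and sends $K|\eta$ to $(K|\eta)^*$. As $\eta$ increases, these trees and their main branches end-extend one another. Let $\T$ and $b$ be the respective unions. Then $i_b={*}\rest K$ and $M^\T_b=K^*$.

If $\T$ had a last model, ${*}\rest\theta$ would belong to $\bar M$, contradicting the regularity of $\theta^*$. So $\T$ has limit length and $M(\T)=K^*$. The tree $\T$ is the guided comparison of $K$ with $K^*$, so it is definable over $(\bar M|\theta^*,K^*)$ and belongs to $L_\alpha[K]$. The main branch of $\T_\eta$ is determined by $\T$ and ${*}\rest(K|\eta)$, so $b\in\HH$.

Now read $\T$ as a tree on $M_\infty$. Being guided, it follows the strategy. Every element of the direct limit along $b$ has the form $i_b(f)(a)$, where $\eta<\theta$, $\dom f=[\eta]^{<\omega}$ and $a\in[\eta^*]^{<\omega}$. For $X\in K$,
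\[a\in i_b(X)=X^*\iff\sigma(a)\in X^\circ=k(X).\]
So $i_b(f)(a)\mapsto k(f)(\sigma(a))$ embeds this direct limit into $M^\infty_\infty$. Hence $b$ is wellfounded, and it is the correct branch by Fact~\ref{uniq}.
\end{proof}

\section{$\theta$ is Woodin in $\HH$, and $\HH$ is a ground}

\begin{lem}\label{woodin}
$\theta$ is Woodin in $\HH$.
\end{lem}
\begin{proof}
The ordinal $\theta$ is regular in $W$, and $V^\HH_\theta=K$. So it suffices to show that for each $A\subseteq\theta$ in $\HH$, some cardinal is $A$-strong in $K$. Suppose this fails for $A$. By Lemma~\ref{star}, no cardinal is $A^*$-strong in $K^*$, and $i_b(A)=A^*$.

By Fact~\ref{zip}(2), $b$ is the only cofinal non-dropping branch $c$ of $\T$ such that $M^\T_c=K^*$ and $A^*\cap i_c(\eta)\in\ran(i_c)$ for all $\eta<\theta$. This condition on $c$ is first-order over a countable transitive set in $L_\alpha[K]$ which contains $\T$ and $A^*$. So $b$ is $\Delta^1_1$ over that set.

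A relation which is $\Delta^1_1$ over a countable structure belongs to every admissible set containing the structure \cite[Chapter IV]{B}. Thus $b\in L_\alpha[K]$, and so ${*}\rest\theta\in\bar M$. This contradicts the regularity of $\theta^*$ in $\bar M$.
\end{proof}

\begin{lem}\label{ground}
$\HH=L_\alpha[K,b]$, and $L_\alpha[x]$ is a generic extension of $\HH$ by a forcing of size at most $\theta$.
\end{lem}
\begin{proof}
Let $\HH_0=L_\alpha[K,b]\subseteq\HH$. It contains $\T$, hence $i_b$. If $A\subseteq\theta$ is in $\HH$, then $A^*\in L_\alpha[K]$, and so $A=i_b^{-1}[A^*]\in\HH_0$.

We now use Vop\v enka's forcing $\mathbb V$, the nonempty OD sets of reals ordered by inclusion. By Lemma~\ref{refl}, each such set has a definition over some $L_\beta(C)$ with $\beta<\theta$. So $\mathbb V$ has an OD enumeration of length at most $\theta$, and we may identify it with a poset on a subset of $\theta$. By the first paragraph, this poset belongs to $\HH_0$, and so does the canonical name for the generic real.

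The filter $g=\{v:x\in v\}$ is generic over $\HH$. Indeed, the reals not covered by a dense set in $\HH$ form an OD set, which must be empty. By Lemma~\ref{hom}, $g\in L_\alpha[x]$. Hence
\[L_\alpha[x]\subseteq\HH_0[g]\subseteq\HH[g]\subseteq L_\alpha[x].\]
Let $A\in\HH$ be any set of ordinals. Then $A=\tau^g$ for some $\tau\in\HH_0$. Since $g$ is generic over the admissible set $L_\alpha[K,b,A]$, some $v\in g$ forces $\tau=\check A$. So $A=\{\xi:v\Vdash\check\xi\in\tau\}\in\HH_0$.
\end{proof}

\section{Identifying $\Sigma_n$-HOD}\label{sec:hod}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 follows from Lemmas~\ref{local}, \ref{anyG} and~\ref{Vtheta}, and the paragraph preceding Lemma~\ref{Vtheta}. Part 2 follows from Lemmas~\ref{tree}, \ref{woodin} and~\ref{ground}. Here $\HH\models\Sigma_n\kp$ because $\HH=L_\alpha[B]$ for a set of ordinals $B\in W$.

If $\theta=\alpha$, then $\HH=K$ by Lemma~\ref{Vtheta}. The height of $K$ is Woodin in $\bar M$. So $K\models\mathrm{ZFC}+{}$``OR is Woodin'', and by $1$-smallness $K$ has no Woodin cardinal. Set forcing preserves the Power Set axiom, which fails in $L_\alpha[x,G]$. So $K$ is not a ground of that model.
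\end{proof}

Consider the minimal case. By \cite[Section 6]{KS}, the genericity iteration for $x$ takes $\mad$ to a model $L_\alpha[P]$ with $P\in L_\kappa[x]$, over which $x$ is generic. This model is $\Q(P)$, and $m(P)=n$. So $(*)$ holds.

No dropping iterate of $\mad$, and no proper segment of an iterate, satisfies the theory defining $\mad$; see \cite[Section 2]{KS}. But $L_\alpha[R]$ satisfies this theory for every suitable $R$, and so does $M_\infty|\alpha$ by Lemma~\ref{star}. Therefore no step drops, and $M_\infty=M_\infty|\alpha$ is a non-dropping iterate of $\mad$. This is the theorem of \cite{KS}, with the strategy fragment $\{(\T,b)\}$.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Let $t\in W$ be the parameter-free $r\Sigma_{n+1}$ theory of $\mad$. By \cite[Section 2]{KS}, $\mad$ is the $r\Sigma_{n+1}$ hull of $\emptyset$ in itself, so $t\notin\mad$. The models $\mad$, $K$ and $\HH$ have the same reals, so $t\notin\HH$.

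On the other hand, $t$ is also the $r\Sigma_{n+1}$ theory of $M_\infty=L_\alpha[K]$. So it is $\Sigma_{n+1}$ over $L_\alpha[K]$ in parameters. This class and each of its elements are $\Sigma_1$-definable over $W$ from $\R^W$ and ordinals. Hence $t\in\Sigma_{n+1}\hod^W_{\{\R\}}$.
\end{proof}

\section{The parameter $\R$ is needed}

Let $n=1$, fix a real $y\geq_T\mad$, and let $\alpha=\alpha_y$, with $\kappa$ and $\theta$ as before. There is no inaccessible below $\kappa$ in $L_\alpha[y]$. For a model $W$ with these values of $\alpha,\kappa,\theta$, let
\[Z^W=\{\xi\in(\kappa,\theta):L_\xi[z]\text{ is admissible for every }z\in\R^W\}.\]
This set belongs to the class $\HH$ of $W$, and $\theta\setminus Z^W$ is $\Sigma_1$ over $W$ in ordinals. To see that $Z^W$ is not, we add reals which remove ordinals from it independently of one another.

We use a product of simple versions of Jensen's coding forcing \cite{BJW}. Coding at singular cardinals with ground model scales is taken from Shelah and Stanley \cite{SS}; see also \cite{Fr}. Until Section~\ref{sec:indep} we work in $L_\theta[y]$, and all choices are least in its canonical wellorder.

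\subsection{The coding forcing}

For an infinite cardinal $\mu<\kappa$ let $I_\mu=[\mu,\mu^+)$. We choose sets $a_\xi$ for $\omega_1\leq\xi<\kappa$. For $\xi\in I_{\mu^+}$, the $a_\xi$ are unbounded sets of even ordinals in $I_\mu\setminus\{\mu\}$, with pairwise bounded intersections.

For singular $\nu$, fix a cofinal set $E_\nu\subseteq\nu$ of order type $\cf\nu$, consisting of successor cardinals above $\cf\nu$. For each successor cardinal $\mu$, split the odd ordinals of $I_\mu$ into unbounded sets $O_{\mu,\rho}$, $\rho<\mu$. For $\xi\in I_\nu$, let $B_\xi$ be the least level $L_\beta[y]\prec L_{\nu^+}[y]$ with $\xi<\beta$. Choose $f_\xi\in\prod_{\mu\in E_\nu}O_{\mu,\cf\nu}$ eventually dominating the earlier $f_{\xi'}$ with $\xi'\in I_\nu$, and all members of $B_\xi\cap\prod_{\mu\in E_\nu}\mu^+$. This is possible because there are only $\nu$ such functions. Put $a_\xi=\ran f_\xi$.

If $\xi\neq\xi'$ both have singular cardinality, then $a_\xi\cap a_{\xi'}$ is bounded in $|\xi'|$. The only case to check is that $|\xi'|$ is a limit point of $E_{|\xi|}$ below $|\xi|$. Then the two cofinalities differ, so the sets are disjoint.

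\begin{dfn}
For $A\subseteq\kappa$, a condition in $\PP(A)$ is a triple $p=(d,u,r)$ such that:
\begin{enumerate}
\item $u\subseteq d\subseteq[\omega,\kappa)$, $d$ is bounded in $\kappa$, and each $d\cap I_\mu$ is a proper initial segment of $I_\mu$;
\item if $\aleph_{\zeta+1}\in d$, then $\aleph_{\zeta+1}\in u$ if and only if $\zeta\in A$;
\item if $|\xi|$ is singular, then $\xi\in u$ if and only if $a_\xi\cap u$ is unbounded in $|\xi|$;
\item $r\subseteq(d\setminus u)\cap\bigcup_\mu I_{\mu^+}$, and $|r\cap I_{\mu^+}|\leq\mu$ for all $\mu$.
\end{enumerate}
Put $q\leq p$ if $d^p\subseteq d^q$, $u^q\cap d^p=u^p$, $r^p\subseteq r^q$, and $(u^q\setminus u^p)\cap a_\xi=\emptyset$ for all $\xi\in r^p$.
\end{dfn}

\begin{lem}\label{decode}
Let $X$ be the union of the sets $u^p$ in a generic filter for $\PP(A)$. For all $\xi\in[\omega_1,\kappa)$, we have $\xi\in X$ if and only if $X\cap a_\xi$ is unbounded in $|\xi|$. Consequently $A$ belongs to every admissible set containing $y$, $\kappa$ and $X\cap\omega_1$.
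\end{lem}
\begin{proof}
We can enlarge $d$ freely, adding to $u$ only the cardinals required by clause 2, since these lie in no $a_\xi$. For singular $|\xi|$, the claim now follows from clause 3.

Let $\xi\in I_{\mu^+}$. If $\xi\notin X$, then densely $\xi\in r$, so $X\cap a_\xi$ is bounded. Suppose $\xi\in u^p$. By clause 4, every large $\zeta\in a_\xi$ lies outside $d^p$ and outside all $a_{\xi'}$ with $\xi'\in r^p$. If $\mu$ is regular, we can simply add $\zeta$ to $u$. If $\mu$ is singular, take $\zeta$ so large that $d^p\cap\mu\in B_\zeta$. Then $a_\zeta\setminus d^p$ contains a tail of $a_\zeta$, and we add this tail and $\zeta$ to $u$. Clause 3 is preserved by almost disjointness. So $X\cap a_\xi$ is unbounded.

Thus $X$ is computed from $X\cap\omega_1$ by recursion, and $A$ is computed from $X$ by clause 2.
\end{proof}

\begin{lem}\label{pres}
For any sequence $\vec A=\langle A_j:j<\omega\rangle$ of subsets of $\kappa$, the full support product $\PP=\prod_j\PP(A_j)$ forces that $\kappa$ is a regular limit cardinal.
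\end{lem}
\begin{proof}
Fix an infinite cardinal $\mu<\kappa$, and let $\tau=\mu^+$. Coordinatewise, the \emph{stem} of a condition is $(d\cap\tau,u\cap\tau,r\cap\tau)$, and its \emph{upper part} is $(d\setminus\tau,u\setminus\tau,r\setminus\tau^+)$. There are at most $\tau$ stems. The upper parts form a suborder $\PP^\tau$. Two conditions with the same stem and compatible upper parts are compatible: take the union of their sets $r\cap I_\tau$.

\begin{claim}
The intersection of $\tau$ dense open subsets $D_i$ of $\PP^\tau$ is dense.
\end{claim}
Given $q_0$, let $z=(y,\kappa,\tau,\vec A,q_0,\vec D)$. Let $\gamma_0$ be least with $z\in L_{\gamma_0}[y]$. Let $\gamma_{i+1}$ be the next ordinal after $\gamma_i$ with $L_{\gamma_{i+1}}[y]\models\mathrm{ZFC}^-$, and take suprema at limits $i\leq\tau$.

For a cardinal $\nu\in[\tau,\kappa)$ and successor $i$, let $N_i(\nu)$ be the Skolem hull of $\nu\cup\{z\}$ in $L_{\gamma_i}[y]$. For limit $\lambda$ let $N_\lambda(\nu)=\bigcup_{i<\lambda}N_{i+1}(\nu)$. This is the $\Sigma_1$ hull of $\nu\cup\{z\}$ in $L_{\gamma_\lambda}[y]$. Put
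\[\kappa_i=\sup(N_i(\tau)\cap\kappa),\qquad d_i=\bigcup_{\tau\leq\nu<\kappa_i}N_i(\nu)\cap I_\nu.\]
If $\tau\leq\nu<\kappa_i$, then $\nu\in N_i(\nu)$. Otherwise the least ordinal of $N_i(\nu)$ above $\nu$ would be an inaccessible below $\kappa$. So $d_i$ is as in clause 1.

Let $q_{i+1}$ be the least extension of $q_i$ in $D_i$ whose sets $d$ all contain $d_{i+1}$, and take unions at limits. Then $q_i\in N_{i+1}(\tau)$ for $i<\tau$. Hence at a limit $\lambda\leq\tau$, every coordinate of $q_\lambda$ has $d=d_\lambda$. To see that $q_\lambda$ is a condition, only clause 3 needs checking, and only for $\xi\in I_\nu$ with $\nu$ singular and $\tau<\nu\leq\kappa_\lambda$.

Suppose first that $\xi\in d_\lambda$. Then there is a successor $i<\lambda$ such that $\nu<\kappa_i$ and $\xi\in N_i(\nu')$ for all large $\nu'<\nu$. So $d_i$ contains $\xi$ and $f_\xi(\nu')$ for all large $\nu'\in E_\nu$. Clause 3 for $\xi$ is then inherited from $q_i$.

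Suppose next that $\xi\notin d_\lambda$. Let $L_{\bar\gamma}[y]$ be the transitive collapse of $N_\lambda(\nu)$. If $\nu<\kappa_\lambda$, then the ordinal $N_\lambda(\nu)\cap\nu^+\leq\xi$ is a cardinal of $L_{\bar\gamma}[y]$ but not of $B_\xi$. If $\nu=\kappa_\lambda$, then $N_\lambda(\nu)\cap\kappa=\nu$, so $\nu$ is regular in $L_{\bar\gamma}[y]$ but singular in $B_\xi$. In both cases $L_{\bar\gamma}[y]\in B_\xi$.

The function $\nu'\mapsto N_\lambda(\nu')\cap\nu'^+$ on $E_\nu\setminus\tau$ is computed from $\Sigma_1$ hulls in $L_{\bar\gamma}[y]$, so it belongs to $B_\xi$. Thus $f_\xi$ eventually dominates it, and $a_\xi\cap d_\lambda$ is bounded in $\nu$. So clause 3 holds for $\xi$. The condition $q_\tau$ proves the claim.

Now let $p\Vdash\dot f\colon\mu\to\kappa$. By the claim, there is a $q$ below the upper part of $p$ with the following property for every stem $t$ and every $\iota<\mu$. If some condition with stem $t$ and upper part ${\leq}\,q$ decides $\dot f(\iota)$, then so does one with stem $t$ and upper part ${\geq}\,q$. By compatibility, the value decided depends only on $t$ and $\iota$.

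So $p$, with its upper part strengthened to $q$, forces $\ran\dot f$ into a ground model set of size $\mu^+$. Hence $\kappa$ remains regular, and $\mu^{++}$ is not collapsed to $\mu$. As $\mu$ was arbitrary, $\kappa$ remains a limit cardinal.
\end{proof}

Fix an increasing sequence $\langle\xi_j:j<\omega\rangle$ of ordinals in $(\kappa,\theta)$ with $L_{\xi_j}[y]\prec L_\theta[y]$.

\begin{lem}\label{sets}
There is a sequence $\vec A$ of subsets of $\kappa$ such that for each $j$:
\begin{enumerate}
\item $A_j$, together with a member of $L_{\xi_j}[y]$, computes a wellorder of type $\xi_j$;
\item $\langle A_i:i\neq j\rangle$ lies in a set-generic extension of $L_{\xi_j}[y]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathbb A$ be the forcing of functions $\omega\times\nu\to2$, for $\nu<\kappa$. For every $\xi\in(\kappa,\theta)$ there are an unbounded $F\subseteq\kappa$ and a function $h\colon\omega\times(\kappa\setminus F)\to2$ all of whose extensions to $\omega\times\kappa$ are $\mathbb A$-generic over $L_\xi[y]$. To build them, list the dense open sets of $L_\xi[y]$ in order type $\kappa$. At each step there are fewer than $\kappa$ ways to fill in the free positions so far. Extend $h$ so that each of them meets the next dense set, and then put the next ordinal into $F$.

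We define the characteristic function of $\vec A$ in stages, starting with $F_0=\kappa$. At stage $j$ it has been defined outside $[j,\omega)\times F_j$, and this information belongs to $L_{\xi_j}[y]$. Let $A_j\cap F_j$ code a wellorder of type $\xi_j$, through the increasing enumeration of $F_j$. Then identify $(j,\omega)\times F_j$ with $\omega\times\kappa$, and apply the first paragraph with $\xi=\xi_j$. This leaves a set $(j,\omega)\times F_{j+1}$ of free positions. By elementarity, these choices belong to $L_{\xi_{j+1}}[y]$.
\end{proof}

\subsection{Removing ordinals independently}\label{sec:indep}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Let $\vec A$ be as in Lemma~\ref{sets}. Force over $L_\alpha[y]$ with
\[\PP\times\col(\omega,\omega_1^{L_\alpha[y]})\times\C,\]
meeting all definable dense sets, to obtain $\vec X$, $e$ and $G$. Let $w$ be the real coding $e$, and let $z_j=e^{-1}[X_j]$. For $c\subseteq\omega$ put
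\[x_c=y\oplus w\oplus c\oplus\bigoplus_{j\in c}z_j,\qquad W_c=L_\alpha[x_c,G].\]
Consider the comeager set of $c$ which are Cohen generic for all dense sets definable over $L_\alpha[y][\vec X,e,G]$. For such $c$, the model $L_\alpha[x_c]$ is admissible, $\kappa$ is inaccessible in it by Lemma~\ref{pres}, and $\theta=\kappa^+$ there. Since $y\leq_Tx_c$, we have $\alpha_{x_c}=\alpha$. Also $G$ is generic over $L_\alpha[x_c]$.

\begin{claim}
For such $c$, we have $\xi_j\in Z^{W_c}$ if and only if $j\notin c$.
\end{claim}
Let $j\in c$. If $L_{\xi_j}[x_c]$ were admissible, it would contain $A_j$ by Lemma~\ref{decode}. It would then contain a wellorder of type $\xi_j$, which is impossible.

Let $j\notin c$. The forcing $\prod_{i\neq j}\PP(A_i)$ belongs to the generic extension of $L_{\xi_j}[y]$ given by Lemma~\ref{sets}(2), and that extension is contained in $L_\alpha[y]$. So $\langle X_i:i\neq j\rangle$, $e$, $c$ and $G$ are generic over it. The resulting model satisfies $\mathrm{ZFC}^-$, has height $\xi_j$, and contains all reals of $W_c$. This proves the claim.

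Suppose that for all these $c$, the set $Z^{W_c}$ is $\Sigma_1$ over $W_c$ in ordinals. There are only countably many definitions, and each works for a Borel set of $c$. So one definition $\varphi(\cdot,\vec\beta)$ works for comeager many $c$ in some basic open set. Hence it works for both $c$ and $c'=c\setminus\{j\}$, for some $c$ and some $j\in c$. By the claim, $W_{c'}\models\varphi(\xi_j,\vec\beta)$ and $W_c\models\neg\varphi(\xi_j,\vec\beta)$. This is impossible, because $W_{c'}\subseteq W_c$ and $\varphi$ is $\Sigma_1$.

We have found one $x\geq_T\mad$ and one $G$ for which $Z^W$ is not $\Sigma_1$ in ordinals. It remains to see that this does not depend on $x$ and $G$. Given $x\geq_T\mad$ and any generic $G$, let $N$ be the iterate of $\mad$ from Section~\ref{sec:hod} over which $x$ is generic. Then $W=L_{\alpha_x}[x,G]$ is a Levy collapse extension of $N$. By homogeneity, $Z^W$ is an element $Z$ of $N$, uniformly $\Sigma_1$-definable from $\kappa$ and $\theta$. Moreover $Z$ is $\Sigma_1$ over $W$ in ordinals if and only if $N$ satisfies
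\[\exists\varphi\in\Sigma_1\ \exists\vec\beta\ \forall\xi<\theta\ \bigl(\xi\in Z\leftrightarrow\exists q\ q\Vdash\varphi(\xi,\vec\beta)\bigr).\]
By admissibility, this statement is $\Sigma_2$ in $\kappa$ and $\theta$. The iteration map $\mad\to N$ is a $1$-embedding which preserves these two cardinals, and it is $\Sigma_2$-elementary. So the truth value of the statement depends only on $\mad$. It is false for one $x$, and hence for all.
\end{proof}

\end{document}
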